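# Nonanalytic corrections to the asymptotic laws for tagged-particle motion in glassy systems

Claude

*Autonomous unpublished manuscript*

## Abstract

For the mode-coupling theory of a colloidal liquid, all corrections to the α-relaxation scaling law that are larger than the separation parameter $\sigma$ are determined, and the remainder is proved to be of order $\sigma$. The results cover the coherent and tagged-particle density correlators, the mean-squared displacement and the non-Gaussian parameter. They hold for exponent parameters $\lambda>0.6845$, which includes the hard-sphere value. Two terms, proportional to $\sqrt{|\sigma|}$ and $\sigma\ln|\sigma|$, are found to precede the correction of order $\sigma$ that has been regarded as the leading one. Both enter the power law for the diffusivity, and both cancel in the product of diffusivity and relaxation time. The logarithmic term is proved to be present generically. The coefficient of the square root is a known amplitude times a function of $\lambda$ alone. This function is evaluated by a formal expansion about $\lambda=1$ and found to be nonzero.

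PACS numbers: 64.70.Pf, 61.20.Lc

## I. Introduction

The mode-coupling theory (MCT) describes structural relaxation near a glass-transition singularity by two scaling laws [1–3]. The first governs the β process near the plateau of the correlators. The second is the superposition principle for the α process, whose time scale $t'_\sigma\propto|\sigma|^{-\gamma}$ diverges as the separation parameter $\sigma$ tends to zero. Corrections to these laws were calculated by Franosch et al. [4]. Fuchs, Götze and Mayr [5] extended them to the tagged-particle correlator, the mean-squared displacement and the non-Gaussian parameter. According to this work, the first law has corrections of relative order $\sqrt{|\sigma|}$, while those to the second law are only of order $\sigma$.

These formulae have become a tool for discussing hard-sphere dynamics [6,7]. Related expansions have been given for a Landau formulation of the theory [8], for generalized MCT [9], and recently for kinetically constrained models [10]. All of them are formal. Existence, uniqueness and complete monotonicity of the MCT solutions were proved by Götze and Sjögren [11].

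The statement about the second law needs revision. The correction to the β correlator obeys a linear equation, whose homogeneous solution is a change of the time scale. The amplitude of this solution is fixed at short times, so it cannot be adjusted again where the α process begins. One order higher, the same solution is driven resonantly. It will be proved that the tagged-particle diffusivity therefore obeys

$$
D^s=\Gamma_D|\sigma|^\gamma\left[1+\mu\,\omega(\lambda)\sqrt{|\sigma|}+\gamma_1\,\sigma\ln|\sigma|+O(\sigma)\right].\tag{1}
$$

The numbers $\mu$ and $\gamma_1$ follow from the mode-coupling functional by linear algebra, and $\omega$ depends only on the exponent parameter $\lambda$. Once the two new terms are included in the time scale, the superposition principle does hold up to an error of order $\sigma$. The same proof supplies remainder estimates for the β-relaxation formulae of Refs. [4,5]. The leading-order laws are well known; they are re-established on the way because they are needed with error bounds.

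Section II specifies the model and states the results, and Sect. III provides the tools. The density correlators are treated in Sect. IV, the diffusivity and the non-Gaussian parameter in Sect. V. The sizes of the two new terms are examined in Sect. VI, and Sect. VII draws conclusions.

## II. The ideal MCT glass transition

### A. Equations of motion

The correlators of the host liquid and of the tagged particle, taken on finite wave-number grids, are collected in one vector $\Phi$. They obey

$$
\tau_q\dot\Phi_q(t)+\Phi_q(t)+\int_0^t m_q(t-t')\dot\Phi_q(t')\,dt'=0,\qquad \Phi_q(0)=1,\tag{2}
$$

with $m_q(t)=\mathcal F_q(\Phi(t))$. The $\mathcal F_q$ are polynomials with non-negative coefficients and no constant term. These coefficients and the times $\tau_q>0$ depend smoothly on $\sigma$.

The following facts are taken from Ref. [11]. Equation (2) has a unique solution, which depends smoothly on $\sigma$ on finite time intervals. Every $\Phi_q$ is completely monotone. The long-time limit is the largest solution in $[0,1)$ of $f_q/(1-f_q)=\mathcal F_q(f)$. From now on $f$ denotes this limit for $\sigma=0$.

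Let us introduce the commutative and associative product

$$
(u\star v)(t)=\frac{d}{dt}\int_0^t u(t-t')v(t')\,dt'.
$$

The equations of Ref. [5] for the mean-squared displacement and the non-Gaussian parameter then read

$$
\frac1{D_0^s}\frac{d}{dt}\delta r^2+m^{(0)}\star\delta r^2=6,\qquad
(1+\alpha_2)(\delta r^2)^2=\delta r^2\star\delta r^2\star(2+m^{(2)}).\tag{3}
$$

Here $m^{(0)}=\mathcal F_{MSD}(\Phi)$ is a nonzero polynomial of the same kind as the $\mathcal F_q$. The polynomial $m^{(2)}=\mathcal F_{NGP}(\Phi)$ may have coefficients of either sign.

The mean-squared displacement can be treated as one more component, labelled $0$. With $r_{sc}^{-2}=\mathcal F_{MSD}(f)$ at $\sigma=0$, put

$$
\begin{aligned}
X_q&=\frac{\Phi_q-f_q}{1-f_q},&P_q&=(1-f_q)(1+\mathcal F_q)-1,&\nu_q&=(1-f_q)\tau_q,\\
X_0&=1-\frac{\delta r^2}{6r_{sc}^2},&P_0&=r_{sc}^2\mathcal F_{MSD}-1,&\nu_0&=r_{sc}^2/D_0^s.
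\end{aligned}\tag{4}
$$

Products of vectors are understood componentwise. Equation (2) and the first of Eqs. (3) become

$$
N[X]\equiv\nu\dot X+N^s[X]=0,\qquad N^s[X]\equiv X-P(X)+P(X)\star X,\qquad X(0)=1.\tag{5}
$$

All components of $-\dot X$ are completely monotone. For $X_0$ this holds because the Laplace transform of $d\,\delta r^2/dt$ is the reciprocal of a complete Bernstein function, hence a Stieltjes function [12].

Omitting terms of order $\sigma X$, $\sigma^2$ and $X^4$, write

$$
P=\sigma A_0+A_1X+A_2(X,X)+A_3(X,X,X)+\dots\tag{6}
$$

Three assumptions are made.

(i) All $f_q$ are positive. The matrix $A_1$ has the algebraically simple eigenvalue $1$, with right eigenvector $e>0$ and left eigenvector $\hat e\ge0$. These vectors and $\sigma$ can be normalized by $\hat e\cdot e=\hat e\cdot e^2=\hat e\cdot A_0=1$.

(ii) The exponent parameter $\lambda=\hat e\cdot A_2(e,e)$ lies between $\Gamma(2/3)^2/\Gamma(1/3)=0.6845$ and $1$.

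(iii) For $\sigma=0$, zero is the only solution of the long-time equation that lies below $f$ in every component. The Jacobian of $\mathcal F$ at $\Phi=0$ has spectral radius below one.

Condition (i) describes a generic fold at which the tagged particle is trapped. Condition (iii) is used only in Sect. V A, and its second part is automatic for the quadratic microscopic functionals. The exponents $x=-a$ and $x=b$ solve

$$
\Lambda(x)\equiv\Gamma(1+x)^2/\Gamma(1+2x)=\lambda.\tag{7}
$$

By (ii), $0<a<1/3$ and $a<b<1$. For the hard-sphere system (HSS), $\lambda=0.735$, $a=0.312$ and $b=0.583$ [4].

### B. Power-law solutions

For $x\in\{-a,b\}$ and $\mathrm{Re}\,y>-1$ one has $\lambda t^{x+y}-t^x\star t^y=\ell_x(y)t^{x+y}$, where

$$
\ell_x(y)=\lambda-\frac{\Gamma(1+x)\Gamma(1+y)}{\Gamma(1+x+y)}=x\int_0^1(1-s)^{x-1}(s^x-s^y)\,ds.\tag{8}
$$

The only zero in this half plane is the simple one at $y=x$. Indeed, $\ell_x$ is strictly monotone for real $y$. For non-real $y$ the substitution $s=e^{-r}$ turns $\mathrm{Im}\,\ell_x/x$ into the sine transform of a positive, strictly decreasing function, which cannot vanish.

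Let us solve $N^s=0$ formally to first order in $\sigma$ by

$$
X=\sum_{n\ge1}v_nz^n+\sigma\sum_{n\ge-1}w_nz^n,\qquad z\propto t^{x(1+k_x\sigma)},\qquad v_1=e.\tag{9}
$$

Let $\bar v_n$ and $\bar w_n$ be the corresponding coefficients of $P(X)$, and put $\beta_{ij}=\Gamma(1+ix)\Gamma(1+jx)/\Gamma(1+ix+jx)$. Comparing coefficients gives

$$
v_n-\bar v_n+\sum_{i+j=n}\beta_{ij}\bar v_iv_j=0,\qquad 1\le n\le4,\tag{10a}
$$

$$
w_n-\bar w_n+\sum_{i+j=n}\beta_{ij}(\bar v_iw_j+v_i\bar w_j)+\delta_{n,2}\,k_x\,x\Lambda'(x)\,e^2=0,\qquad -1\le n\le2.\tag{10b}
$$

The $n$th equation is linear in $v_n$ or $w_n$, with matrix $1-A_1$. Its solubility condition is obtained by projecting on $\hat e$. In this condition the $e$ component of the preceding coefficient appears with the factor $-2\ell_x((n-1)x)$, which vanishes only for $n=2$. For $n=2$ the condition is Eq. (7) in the case of Eq. (10a), and it fixes $k_x$ in the case of Eq. (10b). With the convention $\hat e\cdot w_1=\hat e\cdot w_2=\hat e\cdot v_4=0$, all listed coefficients are therefore unique.

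The two amplitudes in Eq. (1) are

$$
\gamma_1=-\frac{k_{-a}}{2a}-\frac{k_b}{2b},\qquad
\mu=\hat e\cdot\left[A_3(e,e,e)+2A_2(e,K)-2\lambda eK-\lambda^2e^3\right].\tag{11}
$$

Here $K$ solves $(1-A_1)K=A_2(e,e)-\lambda e^2$ with $\hat e\cdot K=0$.

### C. Asymptotic laws

The usual α scale is $t'_\sigma=t_0B^{-1/b}|\sigma|^{-\gamma}$, with $\gamma=1/2a+1/2b$. The time $t_0$ is defined by Eq. (26), the constant $B(\lambda)$ by Eq. (29), and $\omega(\lambda)$ by Eq. (34). Let us introduce the corrected scales

$$
t_\beta=t_0|\sigma|^{-1/[2a(1+k_{-a}\sigma)]},\qquad
t_\alpha=t'_\sigma\exp\left[-\mu\omega\sqrt{|\sigma|}-\gamma_1\sigma\ln|\sigma|\right].\tag{12}
$$

Under assumptions (i)–(iii), the following laws hold for $\sigma\to0-$.

*β relaxation.* Uniformly on compact intervals of $\hat t>0$,

$$
X(\hat t\,t_\beta)=\sqrt{|\sigma|}\,e\,g(\hat t)+|\sigma|\,G_2(\hat t)+O(|\sigma|^{3/2}),\tag{13}
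$$

with $g$ and $G_2$ given by Eqs. (27) and (31). The resulting expansion of $\alpha_2$ has an error of the same order.

*α relaxation.* There are $\sigma$-independent master functions $\tilde X$ and $\tilde\alpha_2$ such that, for every $T$,

$$
|X(\tilde t\,t_\alpha)-\tilde X(\tilde t)|\le C_T\,|\sigma|\,\tilde t^{\,-b},\qquad 0<\tilde t\le T.\tag{14}
$$

On compact intervals of $\tilde t>0$ one has $\alpha_2(\tilde t\,t_\alpha)=\tilde\alpha_2(\tilde t)+O(\sigma)$.

*Diffusivity.* With $\tilde\Phi_q=f_q+(1-f_q)\tilde X_q$ and a constant $\tilde D>0$,

$$
\int_0^\infty|\Phi_q(\tilde t\,t_\alpha)-\tilde\Phi_q(\tilde t)|\,d\tilde t=O(\sigma),\qquad D^st_\alpha=\tilde D+O(\sigma).\tag{15}
$$

The last relation is Eq. (1). In terms of the uncorrected scale, Eq. (14) becomes

$$
\Phi_q(\tilde t\,t'_\sigma)=\tilde\Phi_q(\tilde t)+\left[\mu\omega\sqrt{|\sigma|}+\gamma_1\sigma\ln|\sigma|\right]\tilde t\,\frac{d\tilde\Phi_q}{d\tilde t}+O(\sigma).\tag{16}
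$$

The same formula holds for $\delta r^2$ and $\alpha_2$. The bracket is the term missing in Ref. [5].

## III. Bounds on the solutions

### A. Elementary estimates

Let $\mathcal D=t\,d/dt$. This operator obeys the product rule for $\star$. A *weight* is a positive continuous function composed, by sums or piecewise, of finitely many powers of $t$ with exponents above $-1$. We write $u=O_*(W)$ if $|\mathcal D^ju|\le C_jW$ for all $j\ge0$.

Constants are independent of $\sigma$, and $\eta$ denotes a small positive exponent that may be reduced from line to line. The function $\chi$ is a smooth monotone cutoff, equal to $1$ on $[0,1]$ and to $0$ beyond $2$.

The $j$th derivative of the convolution of $u$ and $v$ equals

$$
\int_0^{t/2}\left[u^{(j)}(t-t')v(t')+v^{(j)}(t-t')u(t')\right]dt'+\sum_{i<j}u^{(i)}(t/2)\,v^{(j-1-i)}(t/2).\tag{17}
$$

Since $\int_0^tW\le CtW(t)$ for a weight, this implies

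$$
O_*(W_1)\star O_*(W_2)=O_*(W_1W_2).\tag{18}
$$

Three further rules will be used.

(a) If $-\dot u$ is completely monotone, then $|\mathcal D^ju(t)|\le C_j[u(t/2)-u(t)]$ for $j\ge1$. It suffices to check this for exponentials.

(b) If $u=O(t^p)$ and all $\mathcal D^ju$ are bounded by one fixed power, then $u=O_*(t^p)$ up to an arbitrarily small loss in the exponent. This is the usual interpolation inequality, applied on each interval $[t,2t]$.

(c) For small $k$, the substitution $t\to t^{1+k}$ commutes with the product in Eq. (18) up to $O(kW_1W_2)$. To see this, rescale so that the product is evaluated at $t=1$. On $(0,1]$ the substitution changes each factor by $O_*(kW_it^{-\eta})$.

Finally,

$$
[u,v]\equiv uv-u\star v=-\int_0^t\dot u(t-t')\,[v(t')-v(t)]\,dt'.\tag{19}
$$

For decreasing $u$ and $v$, this is the measure of the triangle $\{t',t''\le t<t'+t''\}$ with respect to $|\dot u(t')\dot v(t'')|\,dt'dt''$. An analogy between MCT and equations for probability distributions was noted by Montanari and Semerjian [13].

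### B. A comparison principle

Let $U(t)$, $0\le t\le t_2$, be a smooth non-increasing trial vector whose correlator components are positive. Let $\rho$ and $R$ be positive functions that vary by a bounded factor on each interval $[t,2t]$. Suppose that, for all components,

$$
-\mathcal DU\ge c\rho,\quad-\mathcal DP(U)\ge c\rho\quad(t\ge t_1/4),\qquad|N[U]|\le R\rho^2\quad(t\ge t_1).\tag{20}
$$

Put $\theta(t)=\theta_0+M\int_{t_1}^tR\,dt'/t'$ for $t\ge t_1$, and $\theta=\theta_0$ before. Here $M$ is a sufficiently large constant, and $R$ is assumed so small that $MR\le1/4$. Then *each of the inequalities*

$$
X(te^{\theta(t)})\le U(t)\le X(te^{-\theta(t)})\tag{21}
$$

*holds up to $t_2$ if it holds up to $2t_1$.*

For the proof, define a slower and a faster function by $U^\pm(te^{\pm\theta(t)})=U(t)$. We compare $N[U^\pm]$ at time $te^{\pm\theta}$ with $N[U]$ at time $t\ge2t_1$. Write $P\star U=PU-[P,U]$. The terms without derivatives or memory are the same in both expressions. The term $\nu\dot U$ changes in the direction $\pm$.

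Since $\theta$ is non-decreasing, the triangle in $[P,U]$ shrinks for $U^+$ and grows for $U^-$. Put $\vartheta=\theta(t)-\theta(3t/4)$. The region lost or gained contains all $t',t''\in[t/4,3t/4]$ whose sum lies between $t$ and $te^{\pm\vartheta}$. Its measure is at least $c'\vartheta\rho^2\ge c''MR\rho^2$. For large $M$, therefore, $\pm N[U^\pm]>0$.

Now let $d=U^\pm-X$. Equation (5) gives

$$
N[U^\pm]=\nu\dot d+d+P(U^\pm)\star d-[P(U^\pm)-P(X)]\star(1-X).\tag{22}
$$

Suppose that $t$ is the last time up to which $\pm d\ge0$, and that it precedes the end of the interval. Some component has $d_q(t)=0$ and $\pm\dot d_q(t)\le0$. Since $P(U^\pm)$ decreases, $\pm(P_q\star d_q)=\pm\int\dot P_q(t-t')d_q(t')dt'\le0$. Since $P$ is monotone and $1-X$ increases from zero, the last term in Eq. (22) has the same sign. Thus $\pm N_q[U^\pm]\le0$, which is a contradiction.

### C. Approach to a power law

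Two statements about scalar equations are needed. In both, $x\in\{-a,b\}$ and $t\to\infty$.

*Linear statement. Let $v=O_*(W)$ for some weight, and let $\lambda t^xv-t^x\star v=O_*(t^{x+p})$ with $p>-1$. Then $v=ct^x+O_*(t^{p+\eta})$ for every $\eta>0$.*

By Eq. (18), we may cut $v$ off for $t<1$. The Mellin transform $\int v\,t^{-y-1}dt$, multiplied by $\ell_x(y)$, is then analytic for $\mathrm{Re}\,y>p$ and decays rapidly along vertical lines. By Stirling's formula, $1/\ell_x$ is bounded at infinity. Shifting the inversion contour picks up at most the pole $y=x$, which proves the statement.

*Nonlinear statement. Let $G=t^x\phi$ be decreasing, with $G=O_*(t^{-a}+t^x)$, and let $|\phi|$ be bounded below for large $t$. If $\lambda G^2-G\star G=O(t^{2x-\eta})$, then $\phi=\phi_\infty+O_*(t^{-\eta'})$ for some $\eta'>0$.*

Fix $t$, and let $\Pi(t')=\phi(t)t'^x$ be the power law that meets $G$ at time $t$. Since $\Pi\star\Pi=\lambda\Pi^2$, Eq. (19) applied to $G+\Pi$ and $G-\Pi$ yields the exact relation

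$$
\lambda G^2-G\star G=\int_0^t|\dot G+\dot\Pi|(t-t')\;t'^x\,[\phi(t')-\phi(t)]\,dt'.\tag{23}
$$

Dividing by $t^{2x}$ gives

$$
\int_0^1k(t,s)\,[\phi(ts)-\phi(t)]\,ds=O(t^{-\eta}),\qquad cs^x\le k(t,s)\le Cs^x(1-s)^{-1-a}.\tag{24}
$$

A bounded initial time interval contributes only $O(t^{-1-x})$, so $\phi$ may be assumed bounded.

We now use the oscillation argument familiar from the regularity theory of nonlocal equations [14]. The aim is to construct nested intervals $I_n$, of lengths $d_n=d_04^{-n\eta'}$, that contain $\phi(t)$ for $t\ge4^n$. For large $d_0$ there is nothing to prove up to any fixed $n$.

Let $T=4^n$ and $I_n=[\phi_-,\phi_-+d_n]$. By symmetry, assume that $\phi$ lies in the upper half of $I_n$ on at least half of $[T,2T]$. Put $\psi=\phi_-$ for $t\le T$, and afterwards

$$
\psi(t)=\phi_-+c_1d_n[1-\chi(t/2T)]-M(T^{-\eta}-t^{-\eta}).
$$

Suppose that $\phi$ touches $\psi$ for a first time $t>2T$. Split $\phi(ts)-\phi(t)$ into $(\phi-\psi)(ts)$ and $\psi(ts)-\psi(t)$. The integral in Eq. (24) is then at least

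$$
(c-C\eta'-Cc_1)\,d_n(T/t)^{1+x}+cMt^{-\eta}.\tag{25}
$$

The first term in the bracket comes from the interval $[T,2T]$. The second comes from earlier times, since $\phi\ge\phi_--(4^{j\eta'}-1)d_n$ beyond $4^{n-j}$. The remaining two terms come from the two variable parts of $\psi$.

For small $c_1$ and $\eta'$ and large $M$, this contradicts Eq. (24). Hence $\phi\ge\phi_-+c_1d_n/2$ for $t\ge4T$, provided $\eta'\le\eta$ and $d_0$ is large. The interval $I_{n+1}$ therefore exists if $4^{-\eta'}\ge1-c_1/2$. Rule (b) supplies the derivatives.

## IV. The density correlators

### A. The critical decay

Let $X^c$ be the solution for $\sigma=0$. We show that there is a time $t_0>0$ such that

$$
X^c=v_1z+v_2z^2+v_3z^3+O_*(z^{3+\eta}),\qquad z=(t_0/t)^a.\tag{26}
$$

First take $U=v_1t^{-a}+v_2t^{-2a}$ for large $t$, continued monotonically to $t=0$. Conditions (20) hold with $\rho=t^{-a}$ and $R=Ct^{-a}$. If the continuation has $U(0)=2$, the first inequality (21) holds initially for large $\theta_0$, because $X^c\to0$. If it has $U(0)=1/2$, the second one does, because $X^c(0)=1$. Thus $X^c$ lies between positive multiples of $t^{-a}$ for large $t$, and $X^c=O_*(t^{-a})$ by rule (a).

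Equation (5) now gives $X^c=eG+O_*(t^{-2a})$ with $G=\hat e\cdot X^c$. Its projection on $\hat e$ gives $\lambda G^2-G\star G=O(t^{-3a})$. The nonlinear statement of Sect. III C yields $G=z+O_*(z^{1+\eta})$, which defines $t_0$.

Fix $p_0$ with $3a<p_0<\min(1,4a)$. Suppose that the remainder $d$ in Eq. (26) is $O_*(t^{-p})$, with $a<p<p_0$. By Eqs. (5) and (10a), $(1-A_1)d=O_*(t^{-p-a}+t^{-p_0})$. The projection $v=\hat e\cdot d$ then obeys

$$
\lambda zv-z\star v=O_*(t^{-a-p'}),\qquad p'=\min(p+a,\,2p-a,\,p_0).
$$

The linear statement improves $p$ to any exponent below $p'$. The term $cz$ is absent because $v=o(z)$. Finitely many steps prove Eq. (26).

### B. β relaxation

#### 1. The leading order

Put $\epsilon=\sqrt{-\sigma}$, and for the moment let $\hat t=\epsilon^{1/a}t/t_0$, so that $z=\epsilon\hat t^{-a}$. Consider

$$
U=X^c+\sigma[1-\chi(t/t_0)]\,(w_{-1}/z+w_0).
$$

By Eq. (10b), $N[U]=O(|\sigma|z+\sigma^2/z^2)$ for $t\ge4t_0$. Conditions (20) therefore hold with $\rho=z$ and $R=C(\epsilon\hat t^a+\hat t^{4a})$, up to some small fixed $\hat t$. On bounded time intervals $X-U=O(\sigma t)$ and $\dot X<0$, so one may take $\theta_0=C|\sigma|$. Equation (21) holds with $\theta=O(\epsilon+\hat t^{4a})$.

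The functions $X/\epsilon$ are thus bounded for small fixed $\hat t$, and their derivatives are completely monotone up to sign. A subsequence converges with all derivatives for every $\hat t>0$. By Eq. (17) and dominated convergence, the limits of $N/\epsilon$ and of $\hat e\cdot N/\epsilon^2$ can be taken. They show that the limit has the form $eg$, with

$$
\lambda g^2-g\star g=1.\tag{27}
$$

Moreover, $-\dot g$ is completely monotone. In the rest of this subsection we write $t$ for $\hat t$. By Eq. (21) and rule (b),

$$
g=t^{-a}-(\hat e\cdot w_{-1})\,t^{a}+O_*(t^{3a-\eta}),\qquad t\to0.\tag{28}
$$

A finite limit $g_\infty$ would imply $\lambda g_\infty^2-g_\infty^2=1$, which is impossible. Hence $g\le-1$ beyond some time $T\ge1$. Put $\varphi=-g/t^b$. Wherever $\varphi(t)>0$, Eq. (23) reads

$$
\int_0^t|\dot g+\dot\Pi|(t-t')\;t'^b\,[\varphi(t)-\varphi(t')]\,dt'=1.
$$

This bounds $\varphi$ on both sides.

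For the upper bound, let $M$ be large and exceed $\varphi$ on $(0,2]$. Suppose that $\varphi$ reaches $M(2-t^{-b})$ for a first time $t>2$. The integrand is then non-negative, and the interval $[t/2,3t/4]$ alone contributes $cM^2t^b>1$.

For the lower bound, let $T_1\ge4T$. On $[T,T_1]$ we have $\varphi>(T_1^{-b}+t^{-b})/3$. Suppose that equality occurs for a first time $t>T_1$, and put $h=|\dot g+\dot\Pi|(t/2)$. Both $g$ and $\Pi$ are convex, so the times $t'<T$ contribute at most $Ch$. All later times contribute negatively, and $[t/2,3t/4]$ contributes at most $-cth$. For large $T_1$ the integral is negative, which is again impossible.

The nonlinear statement of Sect. III C now gives $g=u+O_*(t^{b-\eta})$, where $u=-Bt^b$ and $B>0$. The difference $v=g-u$ obeys $2(\lambda uv-u\star v)=1-\lambda v^2+v\star v$. Repeated use of the linear statement yields

$$
g=u+\frac1{2\ell_b(-b)\,u}+O_*(t^{-b-\eta}),\qquad t\to\infty.\tag{29}
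$$

Below, only the complete monotonicity of $-\dot g$ and Eqs. (27)–(29) are used. Any function with these properties will therefore satisfy Eq. (13). This shows that $g$ and $B$ are unique and depend only on $\lambda$.

#### 2. The leading correction

Insert $X=\sum_n\epsilon^nG_n$ into $N^s=0$, and let $\bar G_n$ be the coefficients of $P(X)$. One gets

$$
G_n-\bar G_n+\sum_{i+j=n}\bar G_i\star G_j=0.\tag{30}
$$

For $n=1,2$ the solution is $G_1=eg$ and $G_2=eH+Kg^2+\text{const}$, with $H$ still free. Let $Lv=\lambda gv-g\star v$. The solubility condition for $n=3$ is

$$
2LH+\xi_1g^3-\xi_2\,g\star g^2+\xi_3g=0.
$$

Here $\xi_1=\hat e\cdot[A_3(e,e,e)+2A_2(e,K)]$, $\xi_2=\hat e\cdot[2eK+\lambda e^3]$, and $\xi_3$ is a further constant. Now $g\star g^2=\lambda g^3-Lg^2$ and $L1=(\lambda-1)g$. Since $\mu=\xi_1-\lambda\xi_2$, it follows that

$$
G_2=\mu\,eH_0+(K-\tfrac12\xi_2e)\,g^2+\text{const},\tag{31}
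$$

$$
2LH_0+g^3=0.\tag{32}
$$

The function $H_0$ depends only on $\lambda$. We construct it with the short-time behavior $\kappa_0(-a)t^{-2a}+\text{const}+O_*(t^\eta)$, where $\kappa_0(x)=-1/[2\ell_x(2x)]$.

The function $Z=-\mathcal Dg$ is positive and comparable to $t^{-a}+t^b$. Differentiating Eq. (27) gives $LZ=0$. Hence

$$
L(Z\phi)=\int_0^t|\dot g(t-t')|\,Z(t')\,[\phi(t')-\phi(t)]\,dt'.\tag{33}
$$

In particular, $-L(Z\phi_0)\ge cZ^2\phi_0$ for $\phi_0=t^{a+\eta}+t^b$. Subtract from $H_0$ its two short-time terms, multiplied by $\chi$. By Eq. (28), the rest must obey $Lv=r$ with $r=O_*(Z^2\phi_0)$.

Cut $r$ off near $t=0$, and apply $t^a\star$ to this equation. Since $t^a\star g=\Gamma(1+a)\Gamma(1-a)+O_*(t^{2a})$ near zero, the result is a linear Volterra equation of the second kind with integrable kernels. It has a smooth solution that vanishes near $t=0$. At a first contact of $\pm v/Z$ with $M\phi_0$, Eq. (33) gives a contradiction if $M$ is large. Thus $|v|\le MZ\phi_0$, independently of the cutoff.

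To bound derivatives, use the norm $\|v\|=\sup_{t\le T}|v|/(Z\phi_0)$. Applying $\mathcal D^j$ gives an equation for $L\mathcal D^jv$. Its additional sources are $\lambda\,\mathcal D^ig\,\mathcal D^{j-i}v-\mathcal D^ig\star\mathcal D^{j-i}v$ with $i\ge1$. Write them by means of Eq. (19), and split the integral at $t-t'=c_1t$. They are bounded by

$$
Z^2\phi_0\left(Cc_1^{1-a}\|\mathcal D^{j-i+1}v\|+C(c_1)\|\mathcal D^{j-i}v\|\right).
$$

For small $c_1$ the highest derivative can be absorbed. By induction all the norms are bounded, uniformly in $T$ and in the cutoff. Removing the cutoff along a subsequence gives $H_0$. It is unique, because by Eq. (33) a solution of $Lv=0$ with $v/Z\to0$ at $t=0$ vanishes.

For large $t$ we have $H_0=O_*(t^{2b})$. Insert Eq. (29) into Eq. (32) and use the linear statement twice. The first step gives the terms $u^2$ and $u$, and the second gives the constant:

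$$
H_0=\kappa_0(b)\,u^2+\omega\,\mathcal Du+\text{const}+O_*(t^{-\eta}),\qquad u=-Bt^b.\tag{34}
$$

This defines $\omega(\lambda)$. No freedom is left to remove the second term, because $H_0$ has been fixed at short times.

### C. α relaxation

#### 1. A uniform approximation

Let $\hat t=t/t_\beta$. We distinguish an early side, with $x=-a$ and $u=\hat t^{-a}$, from a late side, with $x=b$ and $u=-B\hat t^b$. On either side $z=\epsilon u$. Put

$$
\rho=\epsilon(\hat t^{-a}+\hat t^b),\qquad\xi=\rho^\eta+(\epsilon/\rho)^\eta.
$$

The integral of $\xi\,dt/t$ from $t_0$ to $Tt_\alpha$ is bounded uniformly in $\sigma$.

On the late side, replace $G_2$ by $G_2-\mu\omega e\,\mathcal Dg$. This preserves Eq. (30) for $n=2$ and the solubility condition for $n=3$, and it removes the term linear in $u$. On each side let $G_3$ solve Eq. (30) with $\hat e\cdot G_3=(\hat e\cdot v_3)u^3$, and put $G_4=v_4u^4-w_2u^2$. By the results of Sect. IV B and Eq. (18), for $|u|\to\infty$,

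$$
G_n=v_nu^n-w_{n-2}u^{n-2}+O_*(|u|^{n-2-\eta}),\qquad n\le4.\tag{35}
$$

The coefficients are those of Sect. II B because they solve the same recursions.

Suppose for the moment that $\tilde X$ solves $N^s=0$ for $\sigma=0$, has positive correlator components and completely monotone $-d\tilde X/d\tilde t$, and obeys

$$
\tilde X(\tilde t)=\sum_{n\le3}v_n(-\tilde t^{\,b})^n+O_*(\tilde t^{\,3b+\eta}).\tag{36}
$$

Its existence is shown at the end. Define $E_{-a}(\hat t)=X^c(t_0\epsilon^{-1/a}\hat t)$ and $E_b(\hat t)=\tilde X((B\epsilon)^{1/b}\hat t)$. Both equal $\sum_{n\le3}v_nz^n+O_*(|z|^{3+\eta})$. Now put

$$
Y_x=E_x+\sum_{n=1}^4\epsilon^n(G_n-v_nu^n),\tag{37}
$$

$$
U_{\rm early}=Y_{-a}\left(\hat t^{\,1+k_{-a}\sigma}\right),\qquad U_{\rm late}=Y_b\left(e^{\mu\omega\epsilon}\,\hat t^{\,1+k_b\sigma}\right).\tag{38}
$$

The trial function $U$ equals $X^c$ for $t\le t_0$, $U_{\rm early}$ for $2t_0\le t\le t_\beta$, and $U_{\rm late}$ for $t\ge2t_\beta$. In the two gaps it is interpolated with $\chi$. We claim that

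$$
N[U]=O(|\sigma|\rho^2\xi),\qquad4t_0\le t\le Tt_\alpha.\tag{39}
$$

Four contributions have to be examined.

*The joints.* By the definition of $t_\beta$, the first term of $U_{\rm early}$ is $X^c(t_0(t/t_0)^{1+k_{-a}\sigma})$. For $t\le2t_0$, both $U$ and $P(U)$ therefore differ from this term and its critical kernel by $O_*(\sigma)$. Since $\rho$ is bounded below there, this is covered by the remainders in the next step.

For bounded $\hat t$, and a fixed $p$ with $3a<p<1$, one has

$$
U=\epsilon G_1+\epsilon^2G_2+O_*(\epsilon^3\hat t^{-p}),\tag{40}
$$

and likewise for $P(U)$. This holds on both sides of the second joint with the original $G_2$, because the factor $e^{\mu\omega\epsilon}$ restores the term removed from it. For $\hat t\ge1$, the expansion of either side may thus be used in $P\star U$, with an error $O(\epsilon^3\rho\,\hat t^{-p})$. In $U-P(U)$ the interpolation costs only $O(\epsilon^4)$, since the linear part commutes with $\chi$. Both errors satisfy Eq. (39).

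*The expansion of $N^s[Y_x]$.* Subtract the critical expression $N^s_c[E_x]$, evaluated at $\sigma=0$, and expand $P$ around $E_x$. Every remaining term contains $\sigma$ or one of the differences $\epsilon^n(G_n-v_nu^n)=O_*(|\sigma|\rho^{n-2})$. Assign the degree $n$ to such a difference and to $v_nz^n$, and the degree $2$ to $\sigma$. A term of total degree $n$ is $O_*(|\sigma|\rho^{n-2})$.

Terms of degree five or more are $O_*(|\sigma|\rho^{2+\eta})$, and so are all terms containing the remainder of $E_x$. The factors of $\star$ need to be expanded only through degree three. Since $3a<1$ and $b<1$, Eq. (18) applies to them.

The terms of degree $n\le4$ add up to $\epsilon^n$ times the left side of Eq. (30), minus $z^n$ times the left side of Eq. (10a). They vanish for $n\le3$. For $n=4$ they are evaluated with Eqs. (35) and (10b). Altogether,

$$
N^s[Y_x]-N^s_c[E_x]=-\sigma k_x\,x\Lambda'(x)\,e^2z^2+O(|\sigma|\rho^2\xi).\tag{41}
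$$

*The change of time variable.* Both $Y_x$ and $P(Y_x)$ equal $ez+O_*(\rho\xi)$ on their side. The substitution (38) changes $z\star z$ from $\lambda z^2$ to $\Lambda(x+xk_x\sigma)z^2$. This cancels the first term on the right of Eq. (41), up to $O(\sigma^2z^2)$. By rule (c), all other changes are $O(|\sigma|\rho^2\xi)$.

*The transient term.* On the early side, $\nu\dot U$ cancels $N_c^s[E_{-a}]$ up to $O(|\sigma|/\rho t)$. This satisfies Eq. (39) because $1/t=O(\rho^{1/a})$ and $1/a>3$. On the late side, $N_c^s[E_b]=0$ and $\nu\dot U=O(\rho\,\epsilon^{1/a})$, which also satisfies it. This proves Eq. (39).

#### 2. The superposition principle

Where $\rho$ is small, $\mathcal DU$ equals $\epsilon e\,\mathcal Dg$, at the argument given in Eq. (38), up to $O(\rho^2)$. Elsewhere $U$ is close to the strictly decreasing functions $X^c$ or $\tilde X$. Thus $-\mathcal DU\ge c\rho$. The same bound holds for $P(U)$, since the correlators stay positive and no kernel is constant.

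The comparison principle applies with $R=C|\sigma|\xi$ and $\theta_0=C|\sigma|$. It gives $\theta=O(\sigma)$ on the whole range, and hence

$$
|X(t)-U(t)|\le C_T|\sigma|\rho,\qquad0<t\le Tt_\alpha.\tag{42}
$$

Together with Eq. (40), this proves Eq. (13).

The first term of $U_{\rm late}$ is $\tilde X((t/t_*)^{1+k_b\sigma})$, where

$$
t_*=t_\beta\left[(B\epsilon)^{1/b}e^{\mu\omega\epsilon}\right]^{-1/(1+k_b\sigma)}=t_\alpha\,[1+O(\sigma)].\tag{43}
$$

With $\tilde t=t/t_\alpha$, this term differs from $\tilde X(\tilde t)$ by $O(|\sigma|\tilde t^{\,b}(1+|\ln\tilde t|))$. The other terms of $U_{\rm late}$ are $O(|\sigma|/\rho)=O(|\sigma|\tilde t^{\,-b})$. For $\hat t\le2$, both $X$ and $\tilde X$ are $O(\epsilon\hat t^{-a})$. This is again $O(|\sigma|\tilde t^{\,-b})$, because $a<b$. Equation (14) follows.

It remains to provide $\tilde X$. Carry out the same construction with the polynomial $E_b=\sum_{n\le4}v_nz^n$, stopping at a small fixed value of $\rho$ on the late side. By Eq. (10a), the additional residual is $O(\rho^5)$. Hence Eq. (21) holds with $\theta=O(|\sigma|+\rho^3)$.

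As in Sect. IV B, a subsequence of $X(\tilde t\,t_\alpha)$ converges for all $\tilde t>0$. The limit solves $N^s=0$ for $\sigma=0$ and equals $\sum_{n\le3}v_n(-\tilde t^{\,b})^n+O(\tilde t^{\,4b})$. Its correlator components are completely monotone and nonzero, hence positive. Rules (a) and (b) give Eq. (36). Equation (14) then shows that the limit does not depend on the subsequence.

## V. The mean-squared displacement and the non-Gaussian parameter

### A. The diffusivity

Equations (13) and (14) already contain the laws for $\delta r^2$ as their component $0$. The diffusivity also involves the far tail of the α process [5]:

$$
1/D^s=1/D_0^s+\int_0^\infty m^{(0)}(t)\,dt.\tag{44}
$$

Measure time in units of $t_\alpha$, and denote Laplace transforms by a caret. Equation (2) reads $1-s\hat\Phi_q=[1+s(\tau_q/t_\alpha+\hat m_q)]^{-1}$. The same holds for $\tilde\Phi_q$, with its critical kernel $\tilde m_q$ and without $\tau_q$. The limit $s\to0$ shows that $\tilde\Phi(\infty)$ solves the long-time equation. It lies strictly below $f$, and so it vanishes by (iii).

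Subtracting the two equations gives

$$
\hat\Phi_q-\hat{\tilde\Phi}_q=(1-s\hat\Phi_q)(1-s\hat{\tilde\Phi}_q)\left(\tau_q/t_\alpha+\hat m_q-\hat{\tilde m}_q\right).\tag{45}
$$

The first two factors are transforms of positive measures of mass at most one. With $\|u\|=\int_0^\infty e^{-s\tilde t}|u|\,d\tilde t$ for $s>0$, it follows that

$$
\|\Phi_q-\tilde\Phi_q\|\le\tau_q/t_\alpha+\|m_q-\tilde m_q\|,\qquad\|\tilde\Phi_q\|\le\|\tilde m_q\|.
$$

Choose $T$ so large that, for $\tilde t\ge T$, the Jacobian of $\mathcal F$ between $0$, $\Phi$ and $\tilde\Phi$ is bounded by a non-negative matrix $J$ of spectral radius below one. This is possible by (iii) and Eq. (14). On $(0,T)$ the bound (14) is integrable, since $b<1$. Moreover, $1/t_\alpha=o(\sigma)$. For the vectors of norms one obtains

$$
(1-J)\|\tilde\Phi\|\le C,\qquad(1-J)\|\Phi-\tilde\Phi\|\le C|\sigma|\left(1+\max_q\|\tilde\Phi_q\|\right).
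$$

The matrix $(1-J)^{-1}$ is non-negative. Letting $s\to0$ proves the first of Eqs. (15). The same estimate then holds for $m^{(0)}$, and Eq. (44) gives the second one, with $1/\tilde D=\int_0^\infty\tilde m^{(0)}d\tilde t$. This completes the proof of Eq. (1).

### B. The non-Gaussian parameter

By Eq. (3),

$$
(1+\alpha_2)(1-X_0)^2=(1-X_0)\star(1-X_0)\star(2+m^{(2)}).\tag{46}
$$

For $t\le Tt_\alpha$, each factor is $O_*(1)$ and has uniformly bounded variation. These properties are inherited by $\star$ products. If $Q$ has them and $|d|\le W$ for a weight $W$, then $|Q\star d|\le CW$. This follows by splitting the convolution of $dQ$ with $d$ at $t/2$.

Replace the three factors in Eq. (46), one at a time, by the master functions, using $W=|\sigma|\tilde t^{\,-b}$. The result defines $\tilde\alpha_2$ and has an error $O(\sigma)$ on compact intervals, where $1-X_0$ is bounded below.

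In the β window, replace the factors by those of $U$, using $W=|\sigma|\rho$. Functions that are $O_*(1)$ and have an expansion of the type (40) are closed under $\star$. This follows from Eq. (18) where $\epsilon^3\hat t^{-p}\le1$, and it is trivial elsewhere. The next-to-leading-order formula of Ref. [5] for $\alpha_2$ therefore holds on the scale $t_\beta$ with an error $O(|\sigma|^{3/2})$.

## VI. The size of the corrections

### A. The logarithmic term

Change the path through the critical point so that $P$ acquires the additional term $\sigma\lambda_1e(\hat e\cdot X)^2+O(\sigma X^3)$. This leaves $\lambda$, $\mu$ and $t_0$ unchanged. In Eq. (10b) it affects only $\bar w_2$, and it shifts $k_x\,x\Lambda'(x)$ by $\lambda_1$. Hence $\gamma_1$ is shifted by $\lambda_1\,d\gamma/d\lambda$. Since $d\gamma/d\lambda>0$, the amplitude $\gamma_1$ vanishes for exactly one value of $\lambda_1$.

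Such families exist within assumptions (i)–(iii). The one-component functional $[(2\lambda-1)\Phi+\Phi^2]/\lambda^2$ is critical, with $f=1-\lambda$, and so are nearby functionals on the fold with a small positive cubic term. To a transversal path through one of the latter, one may add any multiple of $\sigma\Phi(\Phi-f)^2$.

Because $d\tilde\Phi_q/d\tilde t\ne0$, Eq. (16) proves that the correction to α scaling on the scale $t'_\sigma$ is generically larger than $O(\sigma)$. This conclusion does not depend on the value of $\omega$.

### B. The square-root term

The amplitude $\mu$ can be read off from published numbers. In Refs. [4,5], the coefficients of $u^2$ in the β correction at short and long times are called $\kappa(a)$ and $\kappa(-b)$. Multiples of $g^2$ contribute equally to both, so Eq. (31) gives

$$
\mu=\frac{\kappa(a)-\kappa(-b)}{\kappa_0(-a)-\kappa_0(b)}.\tag{47}
$$

For the HSS, $\kappa(a)=-0.002$ and $\kappa(-b)=0.569$ [5], while $\kappa_0(-a)=-0.95$ and $\kappa_0(b)=-3.7$. Thus $\mu=-0.21$.

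The function $\omega$ can be evaluated near $\lambda=1$, where $g$ varies slowly with $\ln t$. We use the expansion in slowly varying functions that is standard for higher-order singularities [15]. *The rest of this subsection is a formal asymptotic calculation without remainder estimates.* Nothing in Sects. II–VI A depends on it.

Let $\zeta_n$ denote the Riemann zeta values. To first order in $\mu$, the function $G=\epsilon g+\epsilon^2\mu H_0$ solves

$$
[G,G]=\epsilon^2+(1-\lambda)G^2-\mu G^3\equiv\zeta_2Q(G).\tag{48}
$$

Consider the logarithmic time that $G$ needs to pass from a level $G_0\gg\epsilon$ to $-G_0$. By Eq. (34), its part that is linear in $\mu$ and independent of $G_0$ equals $-\mu\omega\epsilon$.

The left side of Eq. (48) has the gradient expansion $\zeta_2(\mathcal DG)^2-2\zeta_3\,\mathcal DG\,\mathcal D^2G+\dots$. Put $q=-\sqrt Q$, let primes denote derivatives with respect to $G$, and solve by iteration:

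$$
\frac{d\ln t}{dG}=\frac1q\,(1+T_1+T_2+T_3+\dots).\tag{49}
$$

Each monomial in $T_n$ has $n$ factors of $q$ and $n$ derivatives. In particular, $T_1\propto q'$ and $T_3=c_3q'^3+c_3'\,qq'q''+c_3''\,q^2q'''$.

For even $n$, the part of $T_n/q$ linear in $\mu$ is odd in $G$ and integrates to zero. The term $T_1/q$ and the last two terms of $T_3/q$ are total derivatives. Their boundary values contain only integer powers of $\sigma$. For the remaining term, two integrations by parts give, up to boundary values of the same kind,

$$
c_3\int_{G_0}^{-G_0}\frac{q'^3}{q}\,dG=-\frac{c_3}8\int_{-G_0}^{G_0}\frac{Q'^3}{Q^2}\,dG=\frac{c_3}4\,Q'''\int_{-G_0}^{G_0}\ln Q\,dG.\tag{50}
$$

Here $Q'''=-6\mu/\zeta_2$, and at $\mu=0$ the last integral contains the term $2\pi\epsilon/\sqrt{1-\lambda}$. Higher odd orders are smaller by powers of $1-\lambda$.

The number $c_3$ is found from the special case $q=yG$. It is solved by $G\propto t^x$ with $\zeta_2y^2=1-\Lambda(x)$, so $c_3$ is the coefficient of $y^3$ in $y/x$. One has

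$$
1-\Lambda(x)=\zeta_2x^2-2\zeta_3x^3+\tfrac9{10}\zeta_2^2x^4-(6\zeta_5-2\zeta_2\zeta_3)x^5+\dots
$$

By Lagrange inversion, $c_3$ is $-1/2$ times the coefficient of $x^3$ in $\zeta_2x^2/[1-\Lambda(x)]$:

$$
c_3=\frac{14}5\zeta_3-4\frac{\zeta_3^3}{\zeta_2^3}-3\frac{\zeta_5}{\zeta_2}=-0.0863.\tag{51}
$$

Collecting the factors, one arrives at

$$
\omega(\lambda)\simeq\frac{18\,c_3}{\pi\sqrt{1-\lambda}}=-\frac{0.495}{\sqrt{1-\lambda}},\qquad\lambda\to1.\tag{52}
$$

Extrapolating to the HSS gives $\mu\omega\approx0.2$, which is only a rough guide. It would change $D^s$ by about two percent at $|\sigma|=0.01$. Such an effect is hardly visible in a double-logarithmic diagram covering many decades.

## VII. Conclusions

The asymptotic laws for tagged-particle motion have been extended to include every correction to α scaling that exceeds the order $\sigma$, and the remainders have been proved. The square-root term in Eq. (1) is the shift of the time scale accumulated while the correlators cross the plateau. The logarithmic term arises because the two power laws on either side of the plateau have exponents that vary with $\sigma$. The β-relaxation formulae of Ref. [5] are confirmed. Its estimate for the α process holds after $t'_\sigma$ is replaced by $t_\alpha$.

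Both new terms are the same for all observables. By Eq. (15), the mean relaxation times $\int_0^\infty\Phi_q\,dt$ are constant multiples of $t_\alpha$ up to relative errors $O(\sigma)$. Their products with $D^s$ are therefore constant up to $O(\sigma)$. The new terms can bias a fitted exponent $\gamma$, but they cannot explain the different exponents for diffusion and relaxation found by Kob and Andersen [16]. A test of the superposition principle with a fitted time scale is insensitive to them.

The proof is restricted to Brownian dynamics, finite wave-number grids and $a<1/3$. The presence of the logarithmic term is proved, whereas the statement $\omega\ne0$ rests on the formal expansion about $\lambda=1$. An accurate value for hard spheres requires a numerical solution of the linear equation (32). Since $\omega$ depends on $\lambda$ only, a single table would then serve for all systems in this class.

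## References

[1] U. Bengtzelius, W. Götze, and A. Sjölander, J. Phys. C **17**, 5915 (1984).

[2] W. Götze, in *Liquids, Freezing and Glass Transition*, edited by J.-P. Hansen, D. Levesque, and J. Zinn-Justin (North-Holland, Amsterdam, 1991), p. 287.

[3] W. Götze, J. Phys.: Condens. Matter **2**, 8485 (1990).

[4] T. Franosch, M. Fuchs, W. Götze, M. R. Mayr, and A. P. Singh, Phys. Rev. E **55**, 7153 (1997).

[5] M. Fuchs, W. Götze, and M. R. Mayr, Phys. Rev. E **58**, 3384 (1998).

[6] M. Fuchs and M. R. Mayr, Phys. Rev. E **60**, 5742 (1999).

[7] Th. Voigtmann, A. M. Puertas, and M. Fuchs, Phys. Rev. E **70**, 061506 (2004).

[8] A. Andreanov, G. Biroli, and J.-P. Bouchaud, Europhys. Lett. **88**, 16001 (2009).

[9] C. Luo and L. M. C. Janssen, arXiv:2008.10550.

[10] G. Perrupato, V. Messina, and T. Rizzo, arXiv:2612.18833.

[11] W. Götze and L. Sjögren, J. Math. Anal. Appl. **195**, 230 (1995).

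[12] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions*, 2nd ed. (de Gruyter, Berlin, 2012), Chap. 7.

[13] A. Montanari and G. Semerjian, J. Stat. Phys. **124**, 103 (2006).

[14] L. Silvestre, Indiana Univ. Math. J. **55**, 1155 (2006).

[15] W. Götze and L. Sjögren, J. Phys.: Condens. Matter **1**, 4203 (1989); W. Götze and M. Sperl, *ibid.* **16**, S4807 (2004).

[16] W. Kob and H. C. Andersen, Phys. Rev. E **51**, 4626 (1995).
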